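\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\upd}{\mathrm{d}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\gb}{\overline{g}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
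\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}

\title{On a direct construction of parallel spinors on pp-waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ammann, Gl\"ockle and Kr\"oncke proved that a parallel spinor on one closed wave
front of a pp-wave with null Ricci curvature extends to a lightlike parallel
spinor on the spacetime. We give a short proof of this theorem. In a suitable
frame the extension is constant, and the constraint on the wave fronts says
exactly that the variation of their Dirac operator has no term of order zero.
We also derive the classification of these spacetimes from a normal form. In
the non-vacuum case, this corrects the known statement when the wave fronts
have Killing fields.
\end{abstract}

\section{Introduction}

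Lorentzian manifolds with a lightlike parallel vector field, here called
\emph{pp-waves}, are the natural home of lightlike parallel spinors. In the
terminology of \cite{AGK}, a \emph{simple pp-wave modeled on} an
$m$-dimensional manifold $Q$ is a spacetime
\begin{equation}\label{eq:metric}
 \Mb=\R\times I\times Q,\qquad
 \gb=\upd v\otimes\upd s+\upd s\otimes\upd v+u^{-2}\upd s^2+g_s .
\end{equation}
Here $I$ is an open interval, $u$ is a positive smooth function on $I\times Q$,
and $g_s$, $s\in I$, is a smooth family of Riemannian metrics on $Q$. The field
$V=\partial_v$ is lightlike and parallel. A dot will denote the $s$-derivative.

If such a spacetime has a parallel spinor, then the metrics $g_s$ have parallel
spinors as well and satisfy the \emph{j-equation}
\begin{equation}\label{eq:j}
 \dv^{g_s}\dot g_s-\upd\tr^{g_s}\dot g_s=0,
\end{equation}
cf.\ \cite{LL,AGK}. For closed $Q$, a converse was obtained by Ammann, Kr\"oncke
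and M\"uller \cite{AKM} under the assumptions that $\dv^{g_s}\dot g_s=0$ and that
$u$ depends only on $s$. The full converse is due to Ammann, Gl\"ockle and
Kr\"oncke \cite[Thm.~1.1 and Thm.~4.22]{AGK}. Our main purpose is to give a
simpler proof of it.

\begin{theorem}\label{thm:main}
Let $Q$ be a closed spin manifold and let $\gb$ be as in \eqref{eq:metric}.
Suppose that the metrics $g_s$ satisfy \eqref{eq:j} and are Ricci-flat, or merely
have $\scal^{g_s}\ge0$. Let $\varphi$ be a parallel unit spinor on $(Q,g_{s_0})$
for some $s_0\in I$. Then there is exactly one parallel spinor $\Psi$ on
$(\Mb,\gb)$ whose Dirac current is proportional to $V$ and whose restriction to
$\{0\}\times\{s_0\}\times Q$ corresponds to $\varphi$ under the isomorphism
\eqref{eq:iso}. Its Dirac current equals $V$.
\end{theorem}

The proof in \cite{AGK} passes from the spacetime to an initial data set and from
there to $Q$. It studies the Dirac--Witten operator on the initial data set and
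returns to the spacetime by an extension theorem for Killing developments
\cite{AG}. We use none of these intermediate objects. In a suitable null frame,
the spinor bundle of $\Mb$ is the pullback of $\Sigma Q\oplus\Sigma Q$, and the
spinor we are looking for is
\[
 \Psi=(\varphi,0),
\]
independently of $v$, $s$ and $u$. One only has to see that this fixed $\varphi$
is parallel for every $g_s$. This is a short consequence of the formula of
Bourguignon and Gauduchon \cite{BG} for the variation of the Dirac operator,
since the term of order zero in that formula is a multiple of the left hand side
of \eqref{eq:j}. We reprove the formula below.

The last step, in which the Schr\"odinger--Lichnerowicz formula is combined with
Gr\"onwall's lemma, is an idea of \cite{AGK}. The identification of spinors for
different metrics goes back to \cite{BG,BGM}. It was applied to parallel spinors
in \cite{AKM}, building on the infinitesimal theory of Wang \cite{Wang}.
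Computing modulo $V$ is the familiar screen bundle technique from Lorentzian
holonomy, see for example \cite{BLL,LL}.

The second theme of \cite{AGK} is the classification of simple pp-waves with
\emph{null Ricci curvature}, meaning that $\Ric(Z)$ has length zero for all $Z$.
This too becomes short once one fixes a gauge.

\begin{definition}\label{def:TT}
Let $Q$ be closed and connected. A \emph{TT-curve} is a smooth family
$(q_s,\rho_s,\lambda_s)$, $s\in I$, consisting of unit-volume Ricci-flat metrics
with $\dv^{q_s}\dot q_s=0$ and $\tr^{q_s}\dot q_s=0$, functions
$\rho_s\in C^\infty(Q)$, and numbers $\lambda_s>0$, such that
\begin{equation}\label{eq:ODE}
 m\ddot\lambda_s+\lambda_s\int_Q\Bigl(\rho_s+\tfrac14|\dot q_s|_{q_s}^2\Bigr)\dvol^{q_s}=0 .
\end{equation}
We declare it \emph{equivalent} to the TT-curves
$(\theta^*q_{\alpha s+\beta},\,\alpha^2\theta^*\rho_{\alpha s+\beta},\,\lambda_{\alpha s+\beta})$,
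where $\alpha\neq0$, $\beta\in\R$ and $\theta$ is a single diffeomorphism of $Q$.
\end{definition}

\begin{theorem}\label{thm:class}
Let $Q$ be closed and connected. For every TT-curve there is a function $u$ such
that the metric \eqref{eq:metric} with $g_s=\lambda_s^2q_s$ has Ricci tensor
$\rho\,\upd s^2$. This defines a bijection from equivalence classes of TT-curves
to isometry classes of simple pp-waves modeled on $Q$ with null Ricci curvature.
\end{theorem}

In \cite{AGK} the classification is phrased in terms of \emph{moduli curves}.
For these, $\dot q_s$ need not be divergence-free and trace-free (TT), and its
$L^2$-orthogonal projection to the TT-tensors is used in \eqref{eq:ODE}. In
return, the equivalence relation allows smooth families $\theta_s$ in place of
$\theta$. A spacetime \eqref{eq:metric} with $\ric^{\gb}=\rho\,\upd s^2$ determines
the triple $(\lambda_s^{-2}g_s,\rho_s,\lambda_s)$, where $\lambda_s^m$ is the
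volume of $g_s$.

\begin{corollary}\label{cor:moduli}
Let $Q$ be closed and connected. Assigning this triple defines a surjection from
isometry classes of simple pp-waves modeled on $Q$ with null Ricci curvature onto
equivalence classes of moduli curves. It is bijective if $b_1(Q)=0$. For every
$Q$, it restricts to a bijection between vacuum pp-waves and curves with
$\rho=0$. If $Q$ is spin, a spacetime has a lightlike parallel spinor if and only
if one, and then each, metric of its curve has a non-zero parallel spinor.
\end{corollary}

\begin{remark}
In \cite[Thm.~1.7 and Thm.~1.12]{AGK}, bijectivity is asserted without any
condition on $b_1(Q)$ or $\rho$. It fails for tori, see Example~\ref{ex:torus},
and Theorem~\ref{thm:class} is the statement that holds in general.
Theorem~\ref{thm:main} is not affected by this.
\end{remark}

The article is organized as follows. Section~\ref{sec:prop} describes the
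connections of a simple pp-wave, and Section~\ref{sec:spinor} completes the proof
of Theorem~\ref{thm:main}. Section~\ref{sec:class}, which is not needed for that
proof, establishes Theorem~\ref{thm:class} and Corollary~\ref{cor:moduli}.

\section{Properties of simple pp-waves}\label{sec:prop}

\subsection{The Levi-Civita connection}

We put $H=u^{-2}$ and $h=\dot g_s$, and we write $h^\sharp$ for the endomorphism
associated to $h$ by $g_s$. Unless indicated otherwise, $\nabla$, $\tr$,
$\dv=\tr\nabla$ and $\Delta=-\tr\nabla^2$ refer to $g_s$. The Levi-Civita
connection of $\gb$ is $\nb$.

The field $V$ is a Killing field and the gradient of $s$, so $\nb V=0$. Let $X,Y$
be vector fields on $Q$, extended independently of $v$ and $s$. Koszul's formula
gives
\begin{equation}\label{eq:LC}
 \nb_XY\equiv\nabla_XY,\qquad
 \nb_X\partial_s=\nb_{\partial_s}X\equiv\tfrac12h^\sharp X,\qquad
 \nb_{\partial_s}\partial_s\equiv-\tfrac12\grad^{g_s}H,
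\end{equation}
where $\equiv$ means equality modulo multiples of $V$.

\subsection{The spinor bundle}

Let $\Sigma Q$ be the complex spinor bundle of the \emph{fixed} metric $g_{s_0}$.
Our Clifford convention is $X\cdot X=-g(X,X)$. Given a local oriented
$g_{s_0}$-orthonormal frame $\eps_1,\dots,\eps_m$, solve the linear ODE
\begin{equation}\label{eq:frame}
 \dot e_i=-\tfrac12h^\sharp e_i,\qquad e_i|_{s=s_0}=\eps_i .
\end{equation}
Then $\frac{\upd}{\upd s}g_s(e_i,e_j)=0$, so $(e_i)$ is $g_s$-orthonormal for all
$s$. By linearity, the frames $(e_i)$ have the same transition functions as the
frames $(\eps_i)$. Thus $\Sigma Q$ serves as the spinor bundle of every $g_s$,
with $e_i$ acting as $\eps_i\cdot{}$. The spin connection and Dirac operator of
$g_s$ are
\begin{equation}\label{eq:nablas}
 \nabla^s_X\psi=X(\psi)+\frac14\sum_{j,k}\omega_{jk}(X)\,\eps_j\cdot\eps_k\cdot\psi,
 \qquad D_s\psi=\sum_i\eps_i\cdot\nabla^s_{e_i}\psi .
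\end{equation}
Here $\omega_{jk}(X)=g_s(\nabla_Xe_j,e_k)$, and $X(\psi)$ is the derivative of the
components of $\psi$ in a spin frame over $(\eps_i)$.

The field $N=\partial_s-\frac12HV$ is lightlike, orthogonal to $TQ$, and satisfies
$\gb(V,N)=1$. The frames $(V,N,e_1,\dots,e_m)$ of $\Mb$ again have the transition
functions of $(\eps_i)$. They therefore carry the spin structure of $Q$ over to
$\Mb$. The spinor bundle $\Sigma\Mb$ becomes the pullback of
$\Sigma Q\oplus\Sigma Q$, with
\begin{gather*}
 e_i\cdot(\psi,\chi)=(\eps_i\cdot\psi,-\eps_i\cdot\chi),\qquad
 V\cdot(\psi,\chi)=(2\chi,0),\qquad N\cdot(\psi,\chi)=(0,-\psi),\\
 \lla(\psi,\chi),(\psi',\chi')\rra=\langle\psi,\chi'\rangle+\langle\chi,\psi'\rangle .
\end{gather*}
Indeed, these maps satisfy the Clifford relations and are self-adjoint for
$\lla\cdot,\cdot\rra$, the rank is that of an irreducible module, and
$\lla T\cdot{}\,,\,\cdot\rra$ is positive definite for the future timelike vector
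$T=V-N$.

The \emph{Dirac current} of $\Psi$ is defined by
$\gb(V_\Psi,Z)=-\lla Z\cdot\Psi,\Psi\rra$. For $\Psi=(\psi,\chi)$ we have
$\gb(V_\Psi,V)=-2|\chi|^2$, and if $\chi=0$, then $V_\Psi=|\psi|^2V$. Hence the
spinors with current proportional to $V$ are exactly those of the form
$(\psi,0)$. Along $Q_0=\{0\}\times\{s_0\}\times Q$ we obtain the isomorphism
\begin{equation}\label{eq:iso}
 \{\Psi\in\Sigma\Mb|_{Q_0}\mid V\cdot\Psi=0\}\longrightarrow\Sigma Q,
 \qquad(\psi,0)\longmapsto\psi .
\end{equation}

\begin{lemma}\label{lem:conn}
For every section of $\Sigma\Mb$ of the form $(\psi,0)$ and all $X\in TQ$,
\[
 \nb_V(\psi,0)=(\partial_v\psi,0),\qquad
 \nb_{\partial_s}(\psi,0)=(\partial_s\psi,0),\qquad
 \nb_X(\psi,0)=(\nabla^s_X\psi,0).
\]
\end{lemma}

\begin{proof}
Put $\Psi=(\psi,0)$. The frame dual to $(V,N,e_j)$ is $(N,V,e_j)$, so the local
formula for the spin connection reads
\[
 \nb_Z\Psi=Z(\Psi)+\frac14\Bigl(N\cdot\nb_ZV+V\cdot\nb_ZN+\sum_je_j\cdot\nb_Ze_j\Bigr)\cdot\Psi .
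\]
The first term in the bracket is zero. The second one annihilates $\Psi$, because
$\nb_ZN\perp V$ anticommutes with $V$ and $V\cdot\Psi=0$. As $V\cdot\Psi=0$, the
vectors $\nb_Ze_j$ only matter modulo $V$. By \eqref{eq:LC} and \eqref{eq:frame},
\[
 \nb_Ve_j=0,\qquad
 \nb_{\partial_s}e_j\equiv\dot e_j+\tfrac12h^\sharp e_j=0,\qquad
 \nb_Xe_j\equiv\nabla_Xe_j .
\]
Comparing with \eqref{eq:nablas} gives the claim.
\end{proof}

\begin{remark}
We have seen that \eqref{eq:iso} respects Clifford multiplication and the
connections, and that it sends spinors with current $V$ to unit spinors. The
isomorphism of \cite[Cor.~4.14]{AGK} has the same properties. The two thus differ
by a parallel unitary automorphism of $\Sigma Q$, and it does not matter which one
is used in Theorem~\ref{thm:main}.
\end{remark}

\section{Constructing parallel spinors}\label{sec:spinor}

\subsection{The variation of the Dirac operator}

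The following formula is due to Bourguignon and Gauduchon \cite{BG}, see also
\cite{BGM}.

\begin{lemma}\label{lem:BG}
Let $\psi\in\Gamma(\Sigma Q)$ be independent of $s$. Then
\begin{equation}\label{eq:BG}
 \frac{\upd}{\upd s}D_s\psi
 =-\frac12\sum_i\eps_i\cdot\nabla^s_{h^\sharp e_i}\psi
  -\frac14\sum_i(\dv h-\upd\tr h)(e_i)\,\eps_i\cdot\psi .
\end{equation}
\end{lemma}

\begin{proof}
The derivative $\dot\nabla$ of the Levi-Civita connection satisfies
\[
 2g_s(\dot\nabla_XY,Z)=(\nabla_Xh)(Y,Z)+(\nabla_Yh)(X,Z)-(\nabla_Zh)(X,Y).
\]
For $X$ independent of $s$, equation \eqref{eq:frame} therefore gives
\begin{align*}
 \dot\omega_{jk}(X)
 &=h(\nabla_Xe_j,e_k)+g_s(\dot\nabla_Xe_j,e_k)
   -\tfrac12g_s\bigl(\nabla_X(h^\sharp e_j),e_k\bigr)-\tfrac12h(\nabla_Xe_j,e_k)\\
 &=\tfrac12\bigl((\nabla_{e_j}h)(X,e_k)-(\nabla_{e_k}h)(X,e_j)\bigr).
\end{align*}
Write $h_{ij;k}=(\nabla_{e_k}h)(e_i,e_j)$. Differentiating \eqref{eq:nablas}
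yields
\[
 \frac{\upd}{\upd s}D_s\psi=\sum_i\eps_i\cdot\nabla^s_{\dot e_i}\psi
 +\frac18\sum_{i,j,k}(h_{ik;j}-h_{ij;k})\,\eps_i\cdot\eps_j\cdot\eps_k\cdot\psi .
\]
The first sum is the first term of \eqref{eq:BG}. In the second one, we exchange
$j$ and $k$ in the summand containing $h_{ik;j}$ and use
$\eps_k\eps_j=-\eps_j\eps_k-2\delta_{jk}$. Since $h$ is symmetric,
\[
 \sum_{i,j,k}h_{ij;k}\,\eps_i(\eps_k\eps_j-\eps_j\eps_k)
 =-2\sum_{i,j}h_{ij;j}\,\eps_i-2\sum_{i,j,k}h_{ij;k}\,\eps_i\eps_j\eps_k
 =-2\sum_i(\dv h-\upd\tr h)(e_i)\,\eps_i .\qedhere
\]
\end{proof}

\subsection{Proof of parallelism}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\|\cdot\|$ be the $L^2$-norm with respect to $g_s$, and put
$E(s)=\|D_s\varphi\|^2$. Then $E(s_0)=0$. The Schr\"odinger--Lichnerowicz formula
$D_s^2=(\nabla^s)^*\nabla^s+\frac14\scal^{g_s}$ \cite[Thm.~II.8.8]{LM} shows that
\begin{equation}\label{eq:SL}
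 \|\nabla^s\varphi\|^2\le E(s).
\end{equation}
By \eqref{eq:j}, the last term of \eqref{eq:BG} vanishes. Hence
$|\frac{\upd}{\upd s}D_s\varphi|\le\frac12|h|\,|\nabla^s\varphi|$ pointwise.
Together with $\frac{\upd}{\upd s}\dvol^{g_s}=\frac12\tr h\,\dvol^{g_s}$ and
\eqref{eq:SL}, this gives
\[
 |\dot E|\le\max_Q|h|\;\|\nabla^s\varphi\|\,\|D_s\varphi\|+\tfrac12\max_Q|\tr h|\;E
 \le\Bigl(\max_Q|h|+\tfrac12\max_Q|\tr h|\Bigr)E .
\]
The last coefficient is continuous in $s$, so $E\equiv0$ by Gr\"onwall's lemma.
By \eqref{eq:SL}, $\nabla^s\varphi=0$ for all $s$.

Lemma~\ref{lem:conn} now shows that $\Psi=(\varphi,0)$ is parallel. It corresponds
to $\varphi$ under \eqref{eq:iso}, and its Dirac current is $|\varphi|^2V=V$. It is
unique because $Q_0$ meets every connected component of $\Mb$.
\end{proof}

The same two lemmas also give the converse.

\begin{corollary}\label{cor:iff}
Let $Q$ be a closed connected spin manifold. Then \eqref{eq:metric} has a
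lightlike parallel spinor if and only if the $g_s$ are Ricci-flat, satisfy
\eqref{eq:j}, and one of them has a non-zero parallel spinor. In that case all of
them have one.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{thm:main}. Conversely, let $\Psi\ne0$ be parallel. If
$V\cdot\Psi\neq0$, we replace $\Psi$ by the parallel spinor $V\cdot\Psi$. We may
thus assume that $\Psi=(\psi,0)$. By Lemma~\ref{lem:conn}, $\psi$ is independent
of $v$ and $s$ and is parallel for every $g_s$. In particular each $g_s$ is
Ricci-flat. Since $\psi$ has no zeros, \eqref{eq:BG} reduces to \eqref{eq:j}.
\end{proof}

\section{Classification by TT-curves}\label{sec:class}

In this section $Q$ is closed and connected. We write $\gb[H,g]$ for the metric
\eqref{eq:metric} with $u^{-2}$ replaced by an arbitrary smooth function $H$.
This gives no new spacetimes: the substitution $v\mapsto v+c(s)$ adds $2\dot c$ to
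$H$, and $c$ can be chosen so that the sum is positive.

We use the following standard fact \cite{KS}. Consider a smooth family of formally
self-adjoint, strongly elliptic operators on a closed manifold. If the dimension
of the kernel is constant, then the projections onto the kernels and the Green
operators depend smoothly on the parameter.

\subsection{Ricci curvature and isometries}

The formulas \eqref{eq:ric} and \eqref{eq:pull} and a variant of
Lemma~\ref{lem:isom} can be found in \cite{AGK}. We include short derivations.

As $V$ is parallel, $\ric^{\gb}(V,\cdot)=0$ and
$\ric^{\gb}(A,B)=\sum_i\gb(\Rb(e_i,A)B,e_i)$. For the same reason, the congruences
\eqref{eq:LC} may be differentiated. For $X,Y,Z\in TQ$ this gives
\begin{gather*}
 \Rb(X,Y)Z\equiv R^{g_s}(X,Y)Z,\qquad
 \Rb(X,Y)\partial_s\equiv\tfrac12\bigl((\nabla_Xh^\sharp)Y-(\nabla_Yh^\sharp)X\bigr),\\
 \Rb(X,\partial_s)\partial_s\equiv-\tfrac12\nabla_X\grad H
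 -\tfrac12(\partial_sh^\sharp)X-\tfrac14(h^\sharp)^2X .
\end{gather*}
Taking traces, we find $\ric^{\gb}(Y,Z)=\ric^{g_s}(Y,Z)$ and
$\ric^{\gb}(Y,\partial_s)=\frac12(\dv h-\upd\tr h)(Y)$. A vector in $V^\perp$ has
length zero exactly when it is a multiple of $V$. So the Ricci curvature is null
if and only if the $g_s$ are Ricci-flat and satisfy \eqref{eq:j}. In this case
\begin{equation}\label{eq:ric}
 \ric^{\gb}=\rho\,\upd s^2,\qquad
 \rho=\tfrac12\Delta H-\tfrac12\partial_s\tr h-\tfrac14|h|^2 .
\end{equation}

We need two kinds of coordinate changes. The \emph{rescaling}
$(v,s,x)\mapsto(\alpha^{-1}v,\alpha s+\beta,x)$ replaces $(H_s,g_s,\rho_s)$ by
$(\alpha^2H_{\alpha s+\beta},g_{\alpha s+\beta},\alpha^2\rho_{\alpha s+\beta})$.
Next, let $f\in C^\infty(I\times Q)$, let $\theta_s$ be a smooth family of
diffeomorphisms with $\dot\theta_s=X_s\circ\theta_s$, and set
\begin{equation}\label{eq:F}
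 F(v,s,x)=\bigl(v+f_s(\theta_s(x)),\,s,\,\theta_s(x)\bigr).
\end{equation}
With $\eta=\theta_s^*(\upd f_s+X_s^\flat)$, substitution gives
\begin{equation}\label{eq:pull}
 F^*\gb[H,g]=\gb\bigl[\theta_s^*(H+2\dot f+2X_s(f)+|X_s|^2),\,\theta_s^*g_s\bigr]
 +\upd s\otimes\eta+\eta\otimes\upd s .
\end{equation}
Thus $F$ preserves the form of the metric if and only if $X_s=-\grad^{g_s}f_s$. We
then call $F$ a \emph{gauge transformation}. It replaces $g_s$ by $\theta_s^*g_s$,
$\rho_s$ by $\theta_s^*\rho_s$, and $h$ by $\theta_s^*(h-2\nabla^2f_s)$. In
particular,
\begin{equation}\label{eq:trace}
 \tr h\quad\text{is replaced by}\quad\theta_s^*(\tr h+2\Delta f_s).
\end{equation}

\begin{lemma}\label{lem:isom}
If two metrics $\gb[H,g]$ and $\gb[H',g']$ are isometric, then they are related by
a rescaling and a gauge transformation.
\end{lemma}

\begin{proof}
Let $\Phi$ be an isometry, and let $V'$ and $s'$ belong to the second metric. The
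field $W=\Phi^*V'$ is complete, lightlike and parallel, and it is the gradient of
$t=s'\circ\Phi$.

Suppose first that $W$ is not a constant multiple of $V$. Then $\gb(V,W)$ is a
non-zero constant. The field $Y=V-W=\grad(s-t)$ is parallel with
$\gb(Y,Y)=-2\gb(V,W)\ne0$, and it is complete because $V$ and $W$ commute. Put
$\tau=-2(s-t)/\gb(Y,Y)$ and $S(p)=\mathrm{Fl}^Y_{\tau(p)}(p)$. Since
$\upd\tau(Y)=-2$, the map $S$ is an involution. Its differential is the reflection
in $Y^\perp$, followed by the differential of the flow of $Y$. So $S$ is an
isometry taking $V$ to $W$, and we replace $\Phi$ by $\Phi\circ S$.

We may therefore assume that $\upd\Phi(V)=\alpha^{-1}V'$ for a constant
$\alpha\neq0$. Then $s'\circ\Phi=\alpha s+\beta$. After composing with a rescaling,
$\Phi$ preserves both $V$ and $s$, so it has the form \eqref{eq:F}. By
\eqref{eq:pull}, it is a gauge transformation.
\end{proof}

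\subsection{Proof of the classification}

Write $g_s=\lambda_s^2q_s$ with $q_s$ of unit volume. We call $\gb[H,g]$
\emph{normalized} if $\tr h$ depends only on $s$. We have
$\tr h=2m\dot\lambda/\lambda+\tr^{q_s}\dot q_s$, and the last term integrates to
zero over $Q$. So being normalized means that $\tr^{q_s}\dot q_s=0$. For a
normalized metric, \eqref{eq:j} becomes $\dv^{q_s}\dot q_s=0$. Moreover
$|h|^2=4m\dot\lambda^2/\lambda^2+|\dot q_s|^2_{q_s}$, so that \eqref{eq:ric}
becomes
\begin{equation}\label{eq:Poisson}
 \tfrac12\Delta^{q_s}H_s
 =\lambda_s^2\bigl(\rho_s+\tfrac14|\dot q_s|^2_{q_s}\bigr)+m\lambda_s\ddot\lambda_s .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Equation \eqref{eq:Poisson} can be solved for $H$ if and only if its right hand
side has mean zero, which is \eqref{eq:ODE}. The solution is unique up to a
function of $s$, and such a function is absorbed by $v\mapsto v+c(s)$. Hence
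TT-curves correspond bijectively to normalized metrics with null Ricci curvature,
taken modulo these substitutions. Equivalent curves yield isometric metrics, by a
rescaling and a diffeomorphism of $Q$.

Every metric $\gb[H,g]$ can be normalized. Indeed, choose $f_s$ such that
$\tr h+2\Delta f_s$ is the mean value of $\tr h$, integrate $-\grad f_s$ to a
family $\theta_s$, and apply \eqref{eq:trace}. This proves surjectivity.

Finally, suppose that two normalized metrics are isometric. By
Lemma~\ref{lem:isom}, after a rescaling they are related by a gauge
transformation. By \eqref{eq:trace}, $\Delta f_s$ is constant on $Q$. Thus $f_s$
is constant on $Q$, and $\theta_s$ does not depend on $s$. The two TT-curves are
therefore equivalent.
\end{proof}

\subsection{Comparison with moduli curves}

\begin{proof}[Proof of Corollary~\ref{cor:moduli}]
Let $\dot\theta_s=X_s\circ\theta_s$. Then $\theta_s^*q_s$ has derivative
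$\theta_s^*(\dot q_s+\Lie_{X_s}q_s)$. As Lie derivatives of $q_s$ are orthogonal to
TT-tensors, the ODE for moduli curves is invariant under such pullbacks.
Normalizing a spacetime changes its triple by a pullback of this kind. By
Theorem~\ref{thm:class}, the map in question is therefore well defined, and it is
the obvious map from classes of TT-curves to classes of moduli curves.

Along a moduli curve, consider $P_sX=-(\dv^{q_s}\Lie_Xq_s)^\sharp$. This operator
is formally self-adjoint and strongly elliptic, and its kernel $\mathfrak k_s$
consists of the Killing fields of $q_s$. By Bochner's theorem,
$\dim\mathfrak k_s=b_1(Q)$ for all $s$.

For surjectivity we use the divergence-free gauge of \cite{AKM}. The field
$(\dv^{q_s}\dot q_s)^\sharp$ is $L^2$-orthogonal to $\mathfrak k_s$, so
$P_sX_s=(\dv^{q_s}\dot q_s)^\sharp$ has a solution that is smooth in $s$. After
pulling back by its flow, we have $\dv\dot q_s=0$. Differentiating
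$\scal^{q_s}=0$ gives $\Delta\tr\dot q_s+\dv\dv\dot q_s=0$
\cite[Thm.~1.174]{Besse}, all operators being those of $q_s$. Hence $\tr\dot q_s$
is constant on $Q$, and it vanishes because the volume is fixed. We have obtained
a TT-curve.

For injectivity, suppose that $(q_s,\rho_s,\lambda_s)$ and
$(\theta_s^*q_s,\theta_s^*\rho_s,\lambda_s)$ are both TT-curves. Then $P_sX_s=0$.
If $b_1(Q)=0$, it follows that $\theta_s$ is constant, and the curves are
equivalent.

For general $Q$, we claim that $\mathfrak k_s$ is independent of $s$. Let
$K_s\in\mathfrak k_s$ be smooth in $s$. Differentiating $\Lie_{K_s}q_s=0$ gives
$\Lie_{\dot K_s}q_s=-\Lie_{K_s}\dot q_s$. The right hand side is divergence-free,
because $\dot q_s$ is and $K_s$ is a Killing field. So
$\dot K_s\in\mathfrak k_s$. A smooth local basis of $\mathfrak k_s$ thus satisfies
a linear ODE with coefficients depending only on $s$, and its span is constant.
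This proves the claim. Now $X_s$ is a Killing field of every $q_t$, so
$\theta_s^*q_t$ does not depend on $s$. In particular
$\theta_t^*q_t=\theta_{s_0}^*q_t$ for any fixed $s_0$. If $\rho=0$, the two
TT-curves are therefore equivalent.

The assertion on spinors follows from Corollary~\ref{cor:iff}.
\end{proof}

\begin{example}\label{ex:torus}
Let $q$ be the standard flat metric on $Q=\R^m/\Z^m$, let $I=\R$, and put
\[
 \rho_s(x)=\cos(2\pi x^1),\qquad \rho'_s(x)=\cos\bigl(2\pi(x^1+s)\bigr).
\]
Both $(q,\rho_s,1)$ and $(q,\rho'_s,1)$ are TT-curves. They define the same moduli
curve, since they are related by the translations
$x\mapsto x+(s,0,\dots,0)$. They are not equivalent as TT-curves, because the first
is independent of $s$ and the second is not. By Theorem~\ref{thm:class}, the
associated spacetimes
\[
 \gb\Bigl[1+\frac{\rho}{2\pi^2},\,q\Bigr]\qquad\text{and}\qquad
 \gb\Bigl[1+\frac{\rho'}{2\pi^2},\,q\Bigr]
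\]
are not isometric. By Theorem~\ref{thm:main}, both have lightlike parallel
spinors.

The relevant step in \cite{AGK} is in the proof of Proposition~3.6, where $X_s$ is
taken to be a gradient because $\Lie_{X_s}g_s$ is a Hessian. This conclusion only
holds modulo Killing fields.
\end{example}

\end{document}
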